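\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\,{\rm sn}}
\newcommand{\dn}{\,{\rm dn}}
\newcommand{\cn}{\,{\rm cn}}
\newcommand{\sech}{\,{\rm sech}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\LARGE\bf Linear Superposition of $n$th Order Functions in Higher Order KdV-Type Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}

We show that KdV-type equations with the nonlinearity $u^2u_x$ and rational dispersion admit real as well as complex PT-invariant linear superpositions of $n$th order Jacobi elliptic functions, for every $n$ and every modulus. The summands and their superposition solve the same equation with the same width. For $n\ge3$ we prove that there is no other linear relation among three elliptic traveling waves of such an equation. When the dispersion is polynomial, superposition stops exactly at $n=4$. Cubic superposition occurs in seventh order equations and quartic superposition in ninth order equations, all of which we give explicitly.

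\section{Introduction}

Adding two solutions of a nonlinear equation rarely produces a third, but periodic waves provide exceptions. Certain sums of translated elliptic waves solve the KdV and modified KdV equations \cite{suk}. Many models that admit $\dn(x,m)$ and $\cn(x,m)$ also admit $\dn\pm\sqrt m\cn$ \cite{ks14}. Sums of this kind are closely tied to Landen transformations \cite{rks}.

Recently Khare and Saxena \cite{ks} went from linear to quadratic functions. They showed that
\be\label{mk}
u_t+\alpha u^2u_x+\beta u_{xxx}+\gamma u_{xxxxx}=0
\ee
admits $\dn^2$, $\cn\dn$, $\sn\dn$ and $\sn\cn$, together with their pairwise superpositions. In a given equation, the summands and the sum generally have different widths. They asked whether some nonlinear model admits superposition of cubic functions, and more generally of $n$th order functions. The meromorphic traveling waves of Eq.~(\ref{mk}) are classified in \cite{dk}; see also \cite{cnw}. Single pulses $\sech^n$ are known for dispersion of arbitrarily high order \cite{qad}. We know of no earlier superposition result for such equations beyond the quadratic order.

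Here we answer this question while keeping the nonlinearity of Eq.~(\ref{mk}). Consider
\be\label{pde}
Q(\partial_x^2)\,(u_t+\alpha u^2u_x)+P(\partial_x^2)\,u_x=0,
\ee
where $\alpha\neq0$ is real and $P,Q$ are real monic polynomials with $\deg P-\deg Q=n\ge1$. Write the polynomial part of $P(\lambda)/Q(\lambda)$ as $\sum_{k=0}^n\beta_k\lambda^k$. For $Q=1$, Eq.~(\ref{pde}) is a KdV-type equation of order $2n+1$, and for $n=2$ this is Eq.~(\ref{mk}). A Galilean shift changes $\beta_0$ and all the speeds by the same amount.

With $y=x-vt$ and $D=d/dy$, one integration gives
\be\label{ode}
P(D^2)u+Q(D^2)\Big(\frac\alpha3u^3-vu\Big)=C .
\ee
By a {\it wave} we mean a nonconstant elliptic function that satisfies Eq.~(\ref{ode}) for some constants $v$ and $C$. By a {\it superposition} we mean a linear relation among three pairwise nonproportional waves of one equation. No rescaling of $y$ is allowed, so this is more demanding than the notion used in \cite{ks}. We prove the following.
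\begin{enumerate}
\item For every $n$ and every $0<m<1$, there is an explicit equation (\ref{pde}) with waves $f$, $g$ and $(f\pm g)/2$, where $f$ and $g$ are homogeneous polynomials of degree $n$ in the Jacobi functions (Secs.~2--4).
\item For $n\ge3$, every superposition arises from this construction (Sec.~6).
\item An equation with $Q=1$ that admits a superposition exists if and only if $n\le4$ (Secs.~5 and 7).
\end{enumerate}

Three ingredients are borrowed. The use of two waves with constant product to linearize cubic cross terms comes from the case $n=1$ \cite{suk,ks14}. The polynomials $p_j$ below are, up to scaling, of the Stieltjes--Carlitz family \cite{car}. The study of waves through their Laurent series follows \cite{ere,dk,cnw}.

\section{Basic Solutions of Every Order}

We shall often use the following fact.

\smallskip
\noindent$(*)$ A nonzero differential operator with constant coefficients cannot remove a pole. If it maps an elliptic function to a constant, that function is therefore constant.
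\smallskip

\noindent In particular, the waves of Eq.~(\ref{pde}) depend only on $\alpha$ and the ratio $P/Q$.

Let $a$ and $E\ne0$ be real, and let $\phi$ be a nonconstant solution of
\be\label{phi}
\phi'^2=-\phi^4+a\phi^2-E .
\ee
It is elliptic exactly when $a^2\neq4E$. From Eq.~(\ref{phi}),
\be\label{rec0}
D^2\phi^j=-j(j+1)\phi^{j+2}+j^2a\phi^j-j(j-1)E\phi^{j-2}.
\ee
Define monic polynomials by $p_1=p_2=1$ and
\be\label{rec}
p_{j+2}=(\lambda-j^2a)p_j-b_{j-2}\,p_{j-2},\qquad b_j=j(j+1)^2(j+2)E,
\ee
where $b_{-1}=b_0=0$. The degree of $p_j$ is $d_j=\lfloor (j-1)/2\rfloor$. Put $\epsilon=1$ for odd $j$ and $\epsilon=2$ for even $j$. Induction with Eq.~(\ref{rec0}) gives
\be\label{pj}
p_j(D^2)\phi^\epsilon=(-1)^{d_j}(j-1)!\,\phi^j+{\rm const}.
\ee
Finally, choose $\rho$ and $\kappa$ with
\be\label{rho}
\alpha\rho^2=(-1)^{n+1}3N,\qquad N=\frac{(3n-1)!}{(n-1)!},\qquad \kappa^2=E .
\ee

\begin{theorem}
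Let $a^2\ne4E$ and $P/Q=p_{3n}/p_n+v_0$. Put
\[
U_+=\rho\,\phi^n,\qquad U_-=\rho\,(\kappa/\phi)^n,\qquad f=U_++U_-,\qquad g=U_+-U_- .
\]
Then $f$, $g$ and $U_\pm=(f\pm g)/2$ are all waves. Their speeds are $v_0+\Delta$, $v_0-\Delta$ and $v_0$ respectively, where $\Delta=\alpha\rho^2\kappa^n$.
\end{theorem}

\noindent{\it Proof.} Take $Q=p_n$ and $P=p_{3n}+v_0p_n$. Apply $p_{3n}(D^2)$ to Eq.~(\ref{pj}) with $j=n$, and apply $p_n(D^2)$ to Eq.~(\ref{pj}) with $j=3n$. The left sides agree and $d_{3n}=d_n+n$, so
\be\label{key}
p_{3n}(D^2)U_++\frac\alpha3\,p_n(D^2)U_+^3={\rm const}.
\ee
This is Eq.~(\ref{ode}) with $v=v_0$. The function $\kappa/\phi$ also satisfies Eq.~(\ref{phi}), so the same holds for $U_-$. Since $U_+U_-=\rho^2\kappa^n$,
\[
\frac\alpha3(U_+\pm U_-)^3=\frac\alpha3(U_+^3\pm U_-^3)\pm\Delta\,(U_+\pm U_-).
\]
Adding and subtracting the equations for $U_\pm$ finishes the proof. $\square$

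\medskip
At $E=0$ the ratio $p_{3n}/p_n$ becomes $(\lambda-n^2a)(\lambda-(n+2)^2a)\cdots(\lambda-(3n-2)^2a)$. This is the dispersion found in \cite{qad} for the single pulse $\sech^n$.

To pass to Jacobi functions, write $\phi=(X+Y)/2$. Suppose that $X^2-Y^2=4\kappa$ and $\phi'^2=(\delta-X^2)\phi^2$ with constant $\kappa$ and $\delta$. Then $\kappa/\phi=(X-Y)/2$, and Eq.~(\ref{phi}) holds with $a=\delta-2\kappa$. Define the $n$th order functions
\be
F_n=\sum_{k\ {\rm even}}\binom nkX^{n-k}Y^k,\qquad G_n=\sum_{k\ {\rm odd}}\binom nkX^{n-k}Y^k .
\ee
The four waves of Theorem 1 are then
\be\label{four}
AF_n,\qquad AG_n,\qquad \frac A2(F_n\pm G_n),\qquad\text{with}\quad \alpha A^2=\frac{(-1)^{n+1}3N}{4^{n-1}} .
\ee

We also need a matrix form of Eq.~(\ref{rec}) for $n\ge3$. On the positive integers $j\equiv n \pmod 2$, let $J={\rm diag}(j)$. Let $T$ be the symmetric tridiagonal matrix with zero diagonal and with entry $(j+1)/\sqrt{j(j+2)}$ joining $j$ to $j+2$. Let $T_1$ be its block on $j<n$, and let $T_2$ be its block on $n<j<3n$. Set
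\be
H_i=J(a+\sqrt E\,T_i)J,\qquad i=1,2 .
\ee
Then $p_n$ is the characteristic polynomial of $H_1$. Moreover,
\be\label{norm}
\|T_1\|<2\cos(\pi/n)\le\|T_2\| .
\ee
Indeed, for $n=2s+1$, $T_1/2$ is the Jacobi matrix of the Legendre polynomial of degree $s$. Its largest zero is below $\cos(\pi/(2s+1))$ by Bruns' inequality \cite[Thm.~6.21.2]{sze}. For $n=2s+2$, $T_1$ has the same size and smaller entries. The matrix $T_2$ has size $n-1$ and off-diagonal entries above $1$, which gives the second inequality.

\section{Real Superposed Periodic Solutions}

{\bf Solution I}

For every $n$ and every $0<m<1$, the four functions (\ref{four}) with
\be
X=\dn(y,m),\qquad Y=\sqrt m\cn(y,m)
\ee
solve the equation of Theorem 1 provided
\be
a=\frac{1+m}2,\qquad \kappa=\frac{1-m}4 .
\ee
This follows from $\phi'=-\sqrt m\sn(y,m)\,\phi$, which gives $\delta=1$. All four functions are real and smooth when $(-1)^{n+1}\alpha>0$.

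Here $a>2\sqrt E$, so $H_1$ is positive definite by Eq.~(\ref{norm}). Hence $p_n$ has simple positive zeros $\nu_j^2$. Let $r_j$ be the residue of $p_{3n}/p_n$ at $\nu_j^2$, and take $\nu_j>0$. For smooth periodic functions, Eq.~(\ref{pde}) is then the evolution equation
\be\label{evol}
u_t+\alpha u^2u_x+\sum_{k=0}^n\beta_k\partial_x^{2k+1}u+W*u_x=0,\qquad W(x)=-\sum_{j=1}^{d_n}\frac{r_j}{2\nu_j}e^{-\nu_j|x|}.
\ee
The last term is of Fornberg--Whitham type \cite{fw}, and it is absent for $n\le2$.

For $n=2$ we have $p_6/p_2=\lambda^2-20a\lambda+64a^2-72E$. This gives Eq.~(\ref{mk}) with $\gamma=1$ and $\beta=-10(1+m)$. The wave $G_2=2\sqrt m\cn\dn$ has speed $11(1+m^2)-86m$, in agreement with Solution II of \cite{ks}. Its partner of the same width is $F_2=2\dn^2-(1-m)$.

\section{Complex PT-invariant Superposed Solutions}

In this section $X$ is real and even, while $Y$ is imaginary and odd. The superpositions in (\ref{four}) thus have PT-eigenvalue $+1$ for real $A$ and $-1$ for imaginary $A$. The sign of $\alpha$ decides which case occurs.

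\medskip
{\bf Solution II}

For every $n$ and every $0<m<1$, we may take
\be
X=\dn(y,m),\qquad Y=i\sqrt m\sn(y,m),
\ee
provided $a=1/2-m$ and $\kappa=1/4$. Here $\phi'=i\sqrt m\cn(y,m)\,\phi$ and $\delta=1-m$.

\medskip
{\bf Solution III}

For every $n$ and every $0<m<1$, we may also take
\be
X=\sqrt m\cn(y,m),\qquad Y=i\sqrt m\sn(y,m),
\ee
provided $a=m/2-1$ and $\kappa=m/4$. Here $\phi'=i\dn(y,m)\,\phi$ and $\delta=m-1$.

\medskip
{\bf Solution IV}

With $Q=p_n$ and $P=p_{3n}+v_0p_n$, the proof of Theorem 1 does not use periodicity. Setting $m=1$ in Solution II or III therefore gives hyperbolic superposed solutions of every order. They have $X=\sech(y)$, $Y=i\tanh(y)$, $a=-1/2$ and $\kappa=1/4$.

\section{Cubic and Quartic Superposition with Polynomial Dispersion}

The recurrence (\ref{rec}) gives
\begin{align}
\frac{p_9}{p_3}={}&\lambda^3-83a\lambda^2+(1891a^2-1512E)\lambda-11025a^3+23976aE\nonumber\\
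&-\frac{432E(32a^2-35E)}{\lambda-a},\label{n3}\\
\frac{p_{12}}{p_4}={}&\lambda^4-216a\lambda^3+(15504a^2-9504E)\lambda^2+(722304aE-427264a^3)\lambda\nonumber\\
&+3686400a^4-12165120a^2E+4523904E^2-\frac{663552\,aE(47E-20a^2)}{\lambda-4a}.\label{n4}
\end{align}
Whenever the last term vanishes, we can take $Q=1$. In the following cases we use Solution II, so that $a=1/2-m$ and $E=1/16$. We choose $v_0$ to make $\beta_0=0$, and write $u_{kx}=\partial_x^ku$.

\medskip
{\bf Solution V}

The seventh order equation
\be
u_t+\alpha u^2u_x+\frac{17801}{512}u_{3x}-83a\,u_{5x}+u_{7x}=0
\ee
admits the cubic functions
\be
AF_3=A(\dn^3-3m\dn\sn^2),\qquad AG_3=iA\sqrt m\,(3\dn^2\sn-m\sn^3),
\ee
as well as $A(F_3\pm G_3)/2$, provided
\be
(1-2m)^2=\frac{35}{128},\qquad \alpha A^2=3780,\qquad v_0=-\frac{381357}{512}a,\qquad \Delta=945 .
\ee

{\bf Solution VI}

The ninth order equation
\be\label{nine}
u_t+\alpha u^2u_x-594\,u_{5x}+u_{9x}=0
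\ee
admits the quartic functions
\be\label{quart}
AF_4=A(\dn^4-6m\dn^2\sn^2+m^2\sn^4),\qquad AG_4=4iA\sqrt m\dn\sn\,(\dn^2-m\sn^2),
\ee
as well as $A(F_4\pm G_4)/2$, provided
\be
m=\frac12,\qquad \alpha A^2=-311850,\qquad v_0=-\frac{35343}2,\qquad \Delta=-\frac{155925}2 .
\ee

{\bf Solution VII}

The functions (\ref{quart}) and their two superpositions also solve
\be
u_t+\alpha u^2u_x-\frac{88052}5a\,u_{3x}+\frac{33663}{20}u_{5x}-216a\,u_{7x}+u_{9x}=0,
\ee
provided $(1-2m)^2=47/80$ and $v_0=28953/2$. The values of $A$ and $\Delta$ are those of Solution VI.

\section{Completeness of the Superposed Solutions}

\begin{theorem}
Let $n\ge3$, and suppose that three pairwise nonproportional waves of Eq.~(\ref{pde}) are linearly dependent. Then $P/Q=p_{3n}/p_n+v_0$ for some real $a,E,v_0$ with $E\ne0$ and $a^2\ne4E$. Up to signs, the three waves are among the functions $f,g,U_+,U_-$ of Theorem 1.
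\end{theorem}

\noindent{\it Proof.} Write the relation as $\gamma_1u_1+\gamma_2u_2+\gamma_3u_3=0$. Every $\gamma_j$ is nonzero.

\medskip
{\it Step 1: Laurent series.} Let $z$ be the displacement from a pole of a wave $u$. Balancing the most singular terms of Eq.~(\ref{ode}) gives
\[
u=cz^{-n}(1+s_1z+s_2z^2+\cdots),\qquad \alpha c^2=-3N .
\]
For $1\le r<2n$, the coefficient of $z^{r-3n-2\deg Q}$ in Eq.~(\ref{ode}) involves neither $v$ nor $C$. Apart from earlier coefficients, it contains $cs_r$ multiplied by
\[
\prod_{l=0}^{2\deg Q-1}(r-3n-l)\cdot\Big[\prod_{l=0}^{2n-1}(r-n-l)-3N\Big].
\]
This factor is nonzero, because the product inside the bracket lies in $[0,N)$. So these $s_r$ are determined by $P$ and $Q$. By induction they are real, and they vanish for odd $r$. At every pole of every wave, therefore,
\be\label{S}
u=\pm S(z)+O(z^n),\qquad S=cz^{-n}(1+s_2z^2+\cdots+s_{2n-2}z^{2n-2}),
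\ee
with one fixed $S$.

\medskip
{\it Step 2: common periods.} Let $\Lambda_j$ be the period lattice of $u_j$. The poles of $u_1$ contain a coset of $\Lambda_1$. By the linear relation, this coset is covered by finitely many cosets of $\Lambda_2$ and $\Lambda_3$. It cannot be covered by finitely many lines, so $\Lambda_1\cap\Lambda_2$ or $\Lambda_1\cap\Lambda_3$ has rank two. All three functions are then defined on one torus.

\medskip
{\it Step 3: patterns of poles.} At a point where some $u_j$ has a pole, define a vector $\sigma$ as follows. Let $\sigma_j$ be the sign in Eq.~(\ref{S}) if $u_j$ has a pole, and let $\sigma_j=0$ otherwise. Then $\sum\gamma_j\sigma_j=0$, so at most one entry vanishes. If $\sigma_j=0$, Eq.~(\ref{S}) and the linear relation give $u_j=O(z^n)$.

The vectors $\sigma$ are not all parallel. Otherwise all three functions would have the same poles, and one of $u_1\pm u_2$ would have no poles and a zero, and so would vanish. Since $-u$ is a wave whenever $u$ is, we may change signs freely. There are two cases.

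(a) Some $\sigma$ has no zero entry, say $\sigma=(1,1,1)$. After relabeling, a second independent vector must be $\pm(1,-1,0)$, since $(1,1,0)$ and $(1,1,-1)$ would force $\gamma_3=0$. Then $u_1+u_2=2u_3$, and only $\pm(1,1,1)$ and $\pm(1,-1,0)$ can occur. Put $U=u_3$ and $V=(u_1-u_2)/2$.

(b) Every $\sigma$ has a zero entry. Two independent vectors have their zeros in different positions, so we can arrange $u_1+u_2+u_3=0$. Step 4 shows that the zero cannot occur in all three positions. After relabeling, $u_1$ and $u_2$ thus have no common pole. Put $U=u_1$ and $V=u_2$.

In both cases $U$ is a wave. At each singular point, one of $U,V$ equals $\pm S+O(z^n)$ and the other is $O(z^n)$. Hence $UV$ has no poles and is a nonzero constant.

\medskip
{\it Step 4: the excluded pattern.} Suppose that in case (b) all three positions occur. Add the three equations (\ref{ode}), and use $\sum u_j^3=3u_1u_2u_3$ and $(*)$. This gives
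\[
\alpha u_1u_2u_3-v_1u_1-v_2u_2-v_3u_3={\rm const}.
\]
So $(u_1,u_2)$ maps the torus into a plane cubic with three distinct points at infinity. The image is irreducible and contains all three points, so it is the whole cubic. The line at infinity meets the cubic transversally at smooth points. The map therefore has multiplicity exactly $n$ at every preimage of these points.

By the Riemann--Hurwitz formula, the normalization of the cubic cannot have genus one. Thus the $u_j$ are rational functions of one elliptic function $\tau$, of some degree $d$. We place the three points at $\tau=\infty,1,-1$. The same formula gives $2d\ge3d(1-1/n)$. Hence $n=3$, and $\tau$ has no other ramification.

The function $\tau'^3/(\tau^2-1)^2$ now has neither zeros nor poles, so it is a constant $k$. Near the preimages of $\infty$ and $-1$, respectively, this gives
\[
\tau=-\frac{27}{k}z^{-3}+O(z^3),\qquad \tau+1=\frac{4k}{27}z^3+\cdots .
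\]
The wave that vanishes over $\tau=1$ has the form $c_1\tau+c_2/(\tau+1)+c_3$ with $c_1\ne0$. For $n=3$, Eq.~(\ref{S}) has no constant term, so $c_3=0$. The leading coefficients at the two kinds of poles agree up to sign, so $c_2=\pm4c_1$. The value at $\tau=1$ is then $c_1(1\pm2)\ne0$, a contradiction.

\medskip
{\it Step 5: identification.} All zeros and poles of $U$ have order $n$. So $U$ is a constant times $\phi^n$, with $\phi$ meromorphic in the plane. Put $w=U'/(nU)=-V'/(nV)$ and $a=-6s_2/n$. By Eq.~(\ref{S}), at every pole of $w$,
\[
w=\pm\Big(\frac1z+\frac a3z+O(z^3)\Big).
\]
The elliptic function $w''-2w^3+2aw$ is $O(z)$ at these points, so it vanishes identically.

It follows that $\psi=w'+w^2-a=\phi''/\phi-a$ satisfies $\psi'=2w\psi$. Hence $\psi$ is a constant multiple of $\phi^2$, and the constant is nonzero because $\phi$ has poles. Rescale $\phi$ so that $\psi=-2\phi^2$. One integration gives Eq.~(\ref{phi}). Here $E\ne0$ because $\phi$ has simple zeros, and $a^2\neq4E$ because $U$ is elliptic. At a pole,
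\[
\phi=\pm i\Big[\frac1z-\frac a6z+\Big(\frac{7a^2}{360}-\frac E{10}\Big)z^3+\cdots\Big].
\]
Since $s_2$ and $s_4$ are real, so are $a$ and $E$. Comparing leading coefficients with Eq.~(\ref{S}) gives $U=\pm U_+$ and $V=\pm U_-$.

Finally, eliminate $U^3$ between Eqs.~(\ref{ode}) and (\ref{key}). The result is that $[(P-vQ)p_n-Qp_{3n}](D^2)U$ is constant. By $(*)$, the polynomial in brackets vanishes. $\square$

\medskip
The proof shows that the equation determines $a$ and $E$. For $n\ge3$, the dependence of the dispersion on $m$ in Secs.~3 and 4 is therefore unavoidable.

Allowing different widths, as in \cite{ks}, gives nothing more when $n\ge3$ and $\beta_{n-1}\ne0$. Suppose that $f(y+\omega)=f(y)$ and $g(y+\omega)=-g(y)$ for some $\omega$, as for the pairs in \cite{ks}. Suppose also that $f$, $g$ and $h=Af+Bg$, with $AB\ne0$, each become a wave after a separate change of amplitude and a rescaling $y\to\eta y$ with $\eta>0$. At any pole of one of these functions, the ratio of the coefficients of $z^{2-n}$ and $z^{-n}$ is $s_2/\eta^2$. Here $s_2$ is a nonzero multiple of $\beta_{n-1}$.

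Take a pole $y_0$ of $g$. Either $f$ is regular there, or the coefficients of $z^{-n}$ in $h$ at $y_0$ and $y_0+\omega$ have different squares, so that one of them vanishes. At some point, then, exactly two of the three functions have poles, and these two have the same $\eta$. The linear relation at a pole of the third gives it the same $\eta$ as well.

\section{Polynomial Dispersion Stops at the Quartic Order}

\begin{theorem}
Let $Q=1$ and $n\ge3$. Equation (\ref{pde}) admits a superposition if and only if, up to its constant term, $P$ is one of the following, with $a$ and $E\ne0$ real:
\begin{itemize}
\item the polynomial (\ref{n3}) with $35E=32a^2$, for $n=3$;
\item the polynomial (\ref{n4}) with $a=0$ or $47E=20a^2$, for $n=4$.
\end{itemize}
For $n\ge5$ there is no superposition.
\end{theorem}

Up to scaling, these are the equations of Solutions V--VII, together with Eq.~(\ref{nine}) with the sign of $594$ reversed, which is the case $a=0$, $E<0$.

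\medskip
\noindent{\it Proof.} By Theorems 1 and 2, we must decide when $p_n$ divides $p_{3n}$. Equations (\ref{n3}) and (\ref{n4}) settle $n=3,4$. Suppose that $n\ge5$ and that $p_n$ divides $p_{3n}$.

Let $q$ be the characteristic polynomial of $H_2$. Expanding the tridiagonal determinant gives $p_{3n}\equiv q\,p_{n+2}$ modulo $p_n$. Since $E\neq0$, Eq.~(\ref{rec}) shows that $p_n$ and $p_{n+2}$ are coprime. Hence {\it every eigenvalue of $H_1$ is an eigenvalue of $H_2$}.

If $E<0$, the Hermitian part of each $H_i$ is ${\rm diag}(j^2a)$. For $a\ne0$, the real parts of the two spectra then lie in disjoint intervals, which is impossible. In the remaining cases, the scaling $(\lambda,a,E)\to(s\lambda,sa,s^2E)$ with complex $s$ reduces the problem to $E=1$ and $a\ge0$.

Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $H_1$, and let $\lambda_1<\cdots<\lambda_{n-1}$ be those of $H_2$. Let $\xi_1<\cdots<\xi_{n-1}$ be those of $(n+2)^2(a+T_2)$. We use Ostrowski's theorem \cite[Thm.~4.5.9]{hj}: for real symmetric $M$, the $k$th eigenvalue of $JMJ$ is that of $M$ times a factor between the smallest and largest diagonal entries of $J^2$. It shows that
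\be\label{between}
\xi_k\ \text{lies between $0$ and $\lambda_k$, and has the sign of $\lambda_k$.}
\ee
The off-diagonal entries of $T_2$ exceed $1$ by less than $1/(2(n+2)^2)$. Comparison with the matrix whose off-diagonal entries all equal $1$ gives
\be\label{xi}
\big|\xi_k-(n+2)^2\big(a-2\cos(k\pi/n)\big)\big|<1 .
\ee
Consequently
\be\label{gap}
\xi_{k+1}-\xi_k>\Gamma_k-2,\qquad \Gamma_k=4(n+2)^2\sin\frac\pi{2n}\,\sin\frac{(2k+1)\pi}{2n}.
\ee
Note that $\Gamma_k=\Gamma_{n-1-k}$, and that $\Gamma_k$ increases while $2k+1\le n$.

\medskip
{\it Case $a\ge2$.} Since $(n+2)\sin(\pi/2n)>\pi/2$, Eq.~(\ref{xi}) gives
\[
\lambda_1\ge\xi_1>4(a-2)+\pi^2-1>4a .
\]
But $\mu_1$ is at most the first diagonal entry of $H_1$, which is $a$ or $4a$. So $\mu_1$ is not an eigenvalue of $H_2$.

\medskip
{\it Case $0\le a<2$ and $n=5,6$.} The eigenvalues of $H_1$ are $5a\pm\sqrt{16a^2+12}$ and $10a\pm\sqrt{36a^2+72}$, respectively. Together with $0$, they lie in an interval of length less than $35$. By (\ref{between}), this interval contains two of the $\xi_k$. This contradicts Eq.~(\ref{gap}), because $\Gamma_1=49$ for $n=5$ and $\Gamma_1=64(\sqrt3-1)>46$ for $n=6$.

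\medskip
{\it Case $0\le a<2$ and $n\ge7$.} Here $\Gamma_k\ge(2k+1)\pi^2$ for $k=1,2,3$. For $n\ge8$ this follows from $\sin s\ge s-s^3/6$ and $(1+4/n)(1-20.6/n^2)>1$. For $n=7$ the three values exceed $44$, $64$ and $72$. Thus
\be\label{gaps}
\xi_2-\xi_1>27,\qquad \xi_3-\xi_2>47,\qquad \xi_{k+1}-\xi_k>67\quad(3\le k\le n-4).
\ee

We need two facts about $H_1$. The first is that
\be\label{mu2}
\mu_2\le12a<24 .
\ee
The leading $3\times3$ block of $H_1$ has characteristic polynomial $p_7$ or $p_8$, and
\[
p_7(12a)=-429a^3-2484a\le0,\qquad p_8(12a)=768a(a^2-4)\le0 .
\]
The smallest eigenvalue of this block is strictly below $4a$, so its second eigenvalue is at most $12a$. Cauchy interlacing gives Eq.~(\ref{mu2}).

The second fact is that $H_1$ has two eigenvalues in $I=[h-r,h+r]$, where
\[
(h,r)=\big(5a,\sqrt{16a^2+252}\big)\ \ \text{for odd } n,\qquad (h,r)=\big(10a,\sqrt{36a^2+672}\big)\ \ \text{for even } n .
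\]
For even $n$, the first two columns of $H_1-h$ are
\[
(-6a,\sqrt{72},0,0,\dots),\qquad (\sqrt{72},6a,\sqrt{600},0,\dots).
\]
For odd $n$, they are
\[
(-4a,\sqrt{12},0,0,\dots),\qquad(\sqrt{12},4a,\sqrt{240},0,\dots).
\]
In each case they are orthogonal and have norm at most $r$. So $\|(H_1-h)\zeta\|\le r\|\zeta\|$ on a two-dimensional space, which proves the claim. For $0\le a<2$ we also have
\be\label{I}
0\in I,\qquad 2r<58,\qquad h+r<49,\qquad h-r>12a-33 .
\ee

It follows that $I$ contains some consecutive pair $\lambda_k,\lambda_{k+1}$, and hence contains $\xi_k$ and $\xi_{k+1}$. Equation (\ref{gaps}) excludes $3\le k\le n-4$. The range $k\ge n-3$ is excluded by
\[
\xi_{n-2}>162\cos(2\pi/7)-1>49 .
\]
So $k\le2$ and $\xi_2\in I$. By Eqs.~(\ref{gaps})--(\ref{I}),
\[
\lambda_3\ge\xi_3>h-r+47>12a\ge\mu_2 .
\]
This forces $\mu_1=\lambda_1$ and $\mu_2=\lambda_2$.

If $\lambda_1\ge0$, then $0\le\xi_1<\xi_2\le\mu_2<24$, contrary to Eq.~(\ref{gaps}). If $\lambda_1<0$, recall that the spectra of $T_1$ and $T_2$ are symmetric about zero. Ostrowski's theorem and Eq.~(\ref{norm}) then give
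\[
|\mu_1|\le(n-2)^2(\|T_1\|-a)<(n+2)^2(\|T_2\|-a)=|\xi_1|\le|\lambda_1| .
\]
This contradicts $\mu_1=\lambda_1$. $\square$

\medskip
Theorem 3 also shows that real superposition of order $n\ge3$ requires nonpolynomial dispersion, such as the term $W*u_x$ in Eq.~(\ref{evol}). If all three waves are real and bounded, so are $U_\pm$, and their product is a nonzero constant. Then $\phi$ has constant argument on the real axis, and $|\phi|$ oscillates between two distinct positive values. By Eq.~(\ref{phi}), the roots of $s^2-as+E$ have a positive ratio different from $1$, so $0<4E<a^2$. None of the cases in Theorem 3 satisfies this.

\section{Conclusion}

We have found real and PT-invariant superpositions of $n$th order functions for every $n$, which answers the question raised in \cite{ks}. For $n\ge3$, we have classified all linear relations among three elliptic waves of Eq.~(\ref{pde}). With polynomial dispersion, such relations exist at the cubic and quartic orders and at no higher order. Several questions remain.

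\begin{enumerate}
\item Are the four real waves of Solution I stable under the flow of Eq.~(\ref{evol})?
\item Theorems 2 and 3 concern elliptic waves. Can periodic waves that are not meromorphic be superposed in an equation with $Q=1$?
\item When $\beta_{n-1}=0$, are there further superpositions in which the summands and the sum have different widths?
\item Does the construction have an analogue for lattice equations?
\end{enumerate}

\end{document}
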